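# Delocalization of any number of interacting particles in a random potential: complete scattering for the one-dimensional electric repulsion

Claude

*Autonomous unpublished manuscript*

We study $N\ge2$ particles on a line which repel each other through the potential $-g|x_j-x_k|$ and move in a bounded potential with two bounded derivatives. For every $N$, every $g>0$ and every realization of the disorder, however strong, we prove that the spectrum is purely absolutely continuous and that scattering is complete. The particles separate with the same accelerations as in a clean system. The dynamics depends on the parity of $N$: when $N$ is odd, the middle particle remains Anderson localized.

---

A single particle on a disordered line is localized at all energies [1,2]. A constant electric field makes the spectrum purely absolutely continuous, provided that the potential is bounded together with two derivatives [3,4]. Christ and Kiselev [5] weakened this smoothness condition and showed that some smoothness is necessary. In higher dimension, the results of Sahbani [6] need a smallness condition on the derivative of the potential along the field. Scattering theory is available for $N$-body Stark operators [7,8] and for repulsive operators such as $p^2-|x|$ [9], in both cases with decaying perturbations. For several particles in a random potential, a short-range interaction is expected to enlarge the localization length [10], and localization provably survives at strong disorder [11].

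Flores [12] proposed that the linear repulsion of one-dimensional electrostatics destroys localization for two particles. He supported this with simulations and with an antisymmetrized product of two Stark waves. The two factors belong to opposite fields, however. The exchanged product therefore solves the equation with the wrong sign of the force, and the combination is not an eigenfunction. We know of no proof of the proposal, even for two particles.

Here we prove it for any number of particles and classify all their asymptotic motions. No smallness of the disorder is required.

In one dimension the field of a point charge has constant strength, so that the potential energy of a pair is linear in its separation. With $p=-i\nabla$, the Hamiltonian on $L^2(\mathbb R^N)$ is
$$H=\sum_{j=1}^N\Big(\tfrac12p_j^2+V(x_j)\Big)-g\sum_{j<k}|x_j-x_k|. \tag{1}$$
Our hypotheses are the following.

(i) $N\ge2$ and $g>0$, and all masses equal one. For $N=2$ and $g=\alpha qQ$ this is the Hamiltonian of [12].

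(ii) $V\in C^2(\mathbb R)$ is real, and $V,V',V''$ are bounded. Nothing statistical is assumed. The main example is the alloy $V=\sum_l\omega_lV_0(x-l)$, with $0\ne V_0\in C_c^2(-\frac12,\frac12)$ and bounded, non-constant, independent, identically distributed $\omega_l$.

(iii) The particles are distinguishable and may cross. Impenetrable particles are treated at the end.

For a permutation $\pi$, let $\Gamma_\pi$ be the open sector in which particle $j$ has rank $\pi(j)$, counted from the left. The electric force in $\Gamma_\pi$ is the constant vector $a^\pi=(a_{\pi(1)},\dots,a_{\pi(N)})$, where $a_k=g(2k-N-1)$. On the whole of $L^2(\mathbb R^N)$ define the separable operators
$$H_\pi=\sum_j h^{(j)}_{a_{\pi(j)}},\qquad h_b=\tfrac12p^2+V(x)-bx, \tag{2}$$
where the superscript indicates the variable. Write $\psi_t=e^{-itH}\psi$, and let $x_{(k)}$ be the position of the particle of rank $k$.

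**Theorem.** *Assume (i)–(iii).*

*(a) The strong limits $\Omega^\pm_\pi=\lim_{t\to\pm\infty}e^{itH}e^{-itH_\pi}$ exist. For each sign, their $N!$ ranges are mutually orthogonal and span $L^2(\mathbb R^N)$. Thus $H$ is unitarily equivalent to $\bigoplus_\pi H_\pi$. Its spectrum is $\mathbb R$ and is purely absolutely continuous.*

*(b) For $\psi\in C_c^\infty$ and every $k$, $\|(x_{(k)}/t^2-a_k/2)\psi_t\|\to0$ as $t\to\pm\infty$. For every normalized $\psi\in L^2$, $x_{(k)}/t^2\to a_k/2$ in probability.*

*(c) Let $N$ be odd and $k=(N+1)/2$. Then*
$$\lim_{R\to\infty}\ \sup_{t\in\mathbb R}\big\|1_{|x_{(k)}|>R}\,\psi_t\big\|=0\quad\text{for all }\psi\in L^2$$
*if and only if $h_0$ has pure point spectrum.*

For the alloy in (ii), $h_0$ almost surely has pure point spectrum [2, Theorem 1.1]. The middle particle is then localized.

There are two obstacles to a proof. The force $V'$ may exceed the electric force, so that classical particles are trapped. Also, a group of particles can drift together, so that the error terms of commutator estimates are not compact. We overcome both by showing that no almost stationary state keeps all its momenta bounded. The argument borrows positive commutators from Lavine and Mourre [13], the passage to superexponential decay from Froese and Herbst [14], a splitting of sequences from Lions [15], and the Dirichlet quotient from Bardos and Tartar [16]. The last step follows the strategy of Enss [17]. What joins these tools is an induction on the number of particles, in which the operator $e^{-\tau H}$ of a subsystem removes an exponential weight from its slow particles.

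The induction needs a larger class of Hamiltonians. Let $n\ge1$, let $a_1<\dots<a_n$ be arbitrary, and put
$$H=\tfrac12p^2+U-f,\qquad U=\sum_jV(x_j),\qquad f=\max_\pi\,a^\pi\!\cdot x,\qquad F=\nabla f. \tag{3}$$
On $\Gamma_\pi$ we have $F=a^\pi$, so (1) is a special case. The vector $a$ can vanish only if $n=1$, and we assume $a\neq0$ unless stated otherwise. We call the hyperplanes $x_j=x_k$ *walls*. For a given pair we write $r=x_j-x_k$ and $q=p_j-p_k$.

The commutator theorem [18], with comparison operator $p^2+x^2+1$, shows that $H$ is essentially self-adjoint on $C_c^\infty$. It also shows that the evolution preserves $H^1\cap D(|x|)$, where $\dot x=p$ and $\dot p=F-\nabla U$. Hence it preserves $\mathcal D=H^2\cap D(|x|)$, in which $C_c^\infty$ is dense.

Let $\gamma=\min_k(a_{k+1}-a_k)$. If a permutation $\sigma$ orders the pair $j,k$ differently from $x$, exchanging the two ranks gives
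$$f(x)-a^\sigma\!\cdot x\ge\gamma|x_j-x_k|. \tag{4}$$
For $\beta>0$ define
$$f_\beta=\beta^{-1}\log\sum_\pi e^{\beta a^\pi\cdot x},\qquad J_\pi=e^{\beta(a^\pi\cdot x-f_\beta)/2}. \tag{5}$$
Then $\sum J_\pi^2=1$ and $\nabla f_\beta=\sum J_\pi^2a^\pi$. The function $f_\beta-f$ and all derivatives of $f_\beta$ are bounded. By (4), the functions $J_\pi-1_{\Gamma_\pi}$, $\nabla f_\beta-F$ and $\Delta^2f_\beta$ tend to zero uniformly with the distance from the walls. The Hessian satisfies, with $\kappa=\beta|a|$,
$$\bar\xi\cdot f_\beta''\xi=\frac4\beta\sum_\pi|\nabla J_\pi\cdot\xi|^2=\frac\beta2\sum_{\pi,\sigma}J_\pi^2J_\sigma^2|(a^\pi-a^\sigma)\cdot\xi|^2\ge c\,\mathrm{sech}^2(\kappa r)\,|\xi_j-\xi_k|^2. \tag{6}$$
For the inequality, keep the term in which $x\in\Gamma_\pi$ and $\sigma$ is $\pi$ with the ranks of $j,k$ exchanged.

Pairing all permutations by the same exchange gives $\operatorname{sgn}(r)(\partial_j-\partial_k)f_\beta\ge\gamma\tanh(\beta\gamma|r|/2)$. Also $\operatorname{sgn}(r)(F_j-F_k)\ge\gamma$. The identity $n\,\xi\cdot\eta=\sum\xi_j\sum\eta_j+\sum_{j<k}(\xi_j-\xi_k)(\eta_j-\eta_k)$ therefore yields
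$$n\,\nabla f_\beta\cdot F\ge\Big(\sum a_j\Big)^2+\gamma^2\sum_{j<k}\tanh\big(\beta\gamma|x_j-x_k|/2\big). \tag{7}$$
We shall also use the one-dimensional Poincaré inequality
$$\int_{|r|\le\ell}|\phi|^2\le C\ell^2\int_{|r|\le2\ell}|\phi'|^2+C\int_{\ell\le|r|\le2\ell}|\phi|^2. \tag{8}$$

We now describe almost stationary states. Sequences carry an index $m$, which is suppressed, and we pass to subsequences without comment. A bounded sequence $v$ in $L^2$ is called

- *null* if $\|v\|\to0$;
- *fast in $p_j$* if $1_{|p_j|\le R}v$ is null for every $R$;
- *slow in $p_j$* if $\limsup_m\|1_{|p_j|>R}v\|\to0$ as $R\to\infty$.

The same words apply to $q$. The sequence has *type $S$* if it is slow in $p_j$ for $j\in S$ and fast in the other momenta. It is *slow* if it is slow in all of them. Sequences of different types are asymptotically orthogonal.

Let $\chi$ be the Fourier transform of an even $C_c^\infty$ probability density. The operator $\chi(p_j/R)$ is a convolution of range $O(1/R)$. Hence, for real Lipschitz functions $\varphi,\varphi_1$ and $R\ge1$,
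$$\|e^\varphi[\varphi_1,\chi(p_j/R)]e^{-\varphi}\|+\|e^\varphi\chi(p_j/R)e^{-\varphi}-\chi(p_j/R)\|\le C/R. \tag{9}$$
The same holds for $q$. In particular, multiplication by a bounded Lipschitz function preserves slowness and fastness.

Given $v$, we may assume that the laws of the $p_j$ converge vaguely. Choose $R_m\to\infty$ so slowly that $\limsup_m\|1_{R\le|p_j|\le R_m^2}v\|\to0$ as $R\to\infty$. Put $Q_j=\chi(p_j/R_m)$ and
$$Q_S=\prod_{j\in S}Q_j\prod_{k\notin S}(1-Q_k).$$
Then $v=\sum_SQ_Sv$, and $Q_Sv$ has type $S$.

For $\tau\ge0$ put $\|u\|_\tau=\|e^{\tau f}u\|$. A *$\tau$-quasimode* is a sequence $u\in C_c^\infty$, with arbitrary real energies $E=E_m$, such that $e^{\tau f}u$ is bounded and $e^{\tau f}(H-E)u$ is null. For a quasimode, the words null, slow and type refer to $e^{\tau f}u$. By (9), every $\tau$-quasimode splits into $\tau$-quasimodes $Q_Su$ of type $S$.

Three elementary facts will be used repeatedly.

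(A) If $v$ is fast in $q$ and $1_{|r|\le L}qv$ is bounded for each $L$, then $1_{|r|\le L}v$ is null for each $L$. Indeed, for $\zeta\in C_c^\infty$, the sequence $\zeta(r)v$ is fast in $q$ while $q\zeta(r)v$ is bounded. Note that a sequence which is slow in $p_j$ and fast in $p_k$ is fast in $q$.

(B) If $v\in C_c^\infty$ is slow and $(H-E)v$ is bounded, then $\limsup_m\|1_{|f+E|>M}v\|\to0$ as $M\to\infty$. Indeed, $v_R=\prod_j\chi(p_j/R)v$ approximates $v$ for large $R$. For fixed $R$, the sequence $(f+E)v_R=(\frac12p^2+U)v_R-(H-E)v_R$ is bounded by (9).

(C) Constants in our inequalities never depend on $u$ or $E$. By the spectral theorem, the quadratic inequalities (10) and (16) below therefore remain true when $u$ takes values in an auxiliary Hilbert space and $-E$ is replaced by a self-adjoint operator in that space.

The central statement is the following.

**Proposition.** *For every $n$ and every $a\ne0$, each slow $0$-quasimode is null.*

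It implies that for all $R,\varepsilon>0$ there is $C$ with
$$\|1_{|p|\le R}u\|^2\le\varepsilon\|u\|^2+C\|(H-E)u\|^2. \tag{10}$$
Indeed, normalized counterexamples with $C=m$ would form a quasimode whose slow component is not null.

We prove the Proposition by induction. **Until its proof is complete, we assume it, and hence (10), for fewer than $n$ particles.** For $n=1$ this assumption is empty. The first lemma says that a fast particle feels no mean force from $V$.

**Lemma 1.** *Let $v,\tilde v\in C_c^\infty$ be fast in $p_j$, with $(H-E)v$ and $(H-E)\tilde v$ bounded. Then $\langle\tilde v,V'(x_j)v\rangle\to0$.*

*Proof.* Put $\rho=(p_j+i)^{-1}$ and $V=V(x_j)$. We have $i[H,V]=V'p_j-\frac i2V''$ and $i[H,\rho]=-\rho(F_j-V')\rho$. Hence
$$V'=i[H,V\rho]+B\rho,\qquad B=iV'+\tfrac i2V''+V\rho(F_j-V'), \tag{11}$$
and $B$ is bounded. Consequently
$$\langle\tilde v,V'v\rangle=i\langle(H-E)\tilde v,V\rho v\rangle-i\langle\rho^*V\tilde v,(H-E)v\rangle+\langle\tilde v,B\rho v\rangle.$$
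Both $\rho v$ and $\rho^*V\tilde v$ are null. ∎

The second lemma removes the weight from slow particles. Although $H$ need not be bounded below, $e^{-\tau H}$ is defined by the spectral theorem.

**Lemma 2.** *Let $\tau>0$, and allow $a=0$. Every compactly supported $u\in L^2$ lies in the domain of $e^{-\tau H}$, and $\|e^{-\tau H}u\|_{H^1}\le C\|u\|_\tau$. If $e^{\tau f}u$ is slow and $e^{-\tau H}u$ is null, then $e^{\tau f}u$ is null. The same holds for functions with values in a Hilbert space.*

*Proof.* The substitution $w(s)=e^{(\tau-s)f_1}z(s)$ turns $\partial_sz=-Hz$ into
$$\partial_sw=\tfrac12\Delta w+B(s)w,\qquad 0\le s\le\tau.$$
Here $B(s)$ is a first-order operator with bounded coefficients, because the unbounded terms combine into $f-f_1$. Solve this equation with $w(0)=e^{\tau f_1}u$. Duhamel's formula and $\|\nabla e^{s\Delta/2}\|\le Cs^{-1/2}$ give
$$\|w(s)\|+\sqrt s\,\|\nabla w(s)\|\le C\|w(0)\|,\qquad\|w(s)-e^{s\Delta/2}w(0)\|\le C\sqrt s\,\|w(0)\|.$$
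The same iteration converges in every exponentially weighted space. So $z$ is a continuous $L^2$-valued weak solution of $\partial_sz=-Hz$. Since $C_c^\infty$ is a core, we may test against vectors with bounded spectral support, and we find $z(s)=e^{-sH}u$. As $w(\tau)=z(\tau)$, the first claim follows.

Put $\Lambda=\|\nabla w\|^2/(2\|w\|^2)$ and $w^\perp=(-\frac12\Delta-\Lambda)w$. Then
$$\|w\|^2\Lambda'=-2\|w^\perp\|^2+2\operatorname{Re}\langle w^\perp,Bw\rangle\le\tfrac12\|Bw\|^2\le C(1+\Lambda)\|w\|^2.$$
Also $(\log\|w\|)'\ge-C(1+\Lambda)$. Therefore $\|w(\tau)\|\ge\|w(s)\|e^{-C(1+\Lambda(s))}$ for $0<s<\tau$.

Suppose that $w(0)$ is slow and $\|w(0)\|\ge\delta>0$. For a small fixed $s$ we have $\liminf\|w(s)\|\ge\delta/2$. Then $\Lambda(s)$ is bounded, so $w(\tau)$ is not null. The proof is unchanged for vector-valued functions. ∎

We turn to weighted estimates. Let $\tau>0$, $u\in C_c^\infty$, $v_\pi=e^{\tau a^\pi\cdot x}u$ and $E'=E+\tau^2|a|^2/2$. The sum $\sum\|v_\pi\|^2$ lies between $\|u\|_\tau^2$ and $n!\,\|u\|_\tau^2$. Since $e^{\tau a^\pi\cdot x}(H-E)u=(H-E'+i\tau a^\pi\!\cdot p)v_\pi$,
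$$\|e^{\tau a^\pi\cdot x}(H-E)u\|^2=\|(H-E')v_\pi\|^2+\tau^2\|a^\pi\!\cdot p\,v_\pi\|^2+\tau\langle v_\pi,a^\pi\!\cdot(F-\nabla U)v_\pi\rangle. \tag{12}$$
Pointwise, $\sum_\pi|v_\pi|^2a^\pi=\nabla f_{2\tau}\sum_\pi|v_\pi|^2$. For $n\ge2$, the coordinate $x_1-x_2$ changes at a rate at least $\gamma$ along $a^\pi$. We apply (8) along those lines with $\ell=1/\tau$, and use (7). This gives
$$\sum_\pi\Big(\tau^2\|a^\pi\!\cdot p\,v_\pi\|^2+\tau\langle v_\pi,a^\pi\!\cdot F\,v_\pi\rangle\Big)\ge c\min(\tau,\tau^4)\|u\|_\tau^2, \tag{13}$$
with $c>0$ independent of $\tau$. For $n=1$, (13) is immediate.

Use (12) and (13) with $V=0$, and treat $U$ as a bounded perturbation. We obtain a number $\beta\ge1$ such that
$$\|u\|_\beta\le\|(H-E)u\|_\beta. \tag{14}$$
We fix this $\beta$ in (5) from now on, and put $y=f_\beta+E$.

Identity (12) also bounds $(H-E')v_\pi$ and $e^{\tau a^\pi\cdot x}a^\pi\!\cdot p\,u$ by $C(\|u\|_\tau+\|(H-E)u\|_\tau)$. For $0<\tau\le\beta$ it follows that
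$$\|1_{|r|\le L}\,qu\|_\tau+\|\nabla f_\beta\cdot p\,u\|_\tau\le C_{\tau,L}\big(\|u\|_\tau+\|(H-E)u\|_\tau\big). \tag{15}$$
For the first term, compare the ordering of $x$ with the one in which $j,k$ are exchanged. Their weights are comparable when $|r|\le L$, and the two operators $a^\pi\!\cdot p$ differ by a nonzero multiple of $q$. For the second term, use $e^{\tau f}J_\pi^2\le e^{\tau a^\pi\cdot x}$. The bound on the first term holds for every $\tau>0$.

We need a notation for subsystems. Let $S$ be a nonempty proper set of particles, and write $x=(x',x'')$ with $x'=(x_j)_{j\in S}$. A set $I$ of $|S|$ ranks determines two increasing vectors $a'=(a_i)_{i\in I}$ and $a''=(a_i)_{i\notin I}$. These define functions $f'(x')$, $f''(x'')$ and commuting operators $H',H''$ of the form (3). Here primes label the subsystems. We have $f=\max_I(f'+f'')$, and $H=H'+H''$ wherever the particles of $S$ occupy the ranks $I$.

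**Lemma 3.** *Let $\tau>0$. A $\tau$-quasimode of type $S\ne\{1,\dots,n\}$ is null. Moreover, there are $C,R$, depending on $\tau$, such that*
$$\|u\|_\tau^2\le C\|(H-E)u\|_\tau^2+C\sum_j\|1_{|p_j|\le R}\,e^{\tau f}u\|^2, \tag{16}$$
$$\|u\|_\tau^2\le C\|(H-E)u\|_\tau^2+C\|1_{y\le R}\,u\|_\tau^2. \tag{17}$$

*Proof.* First let $S=\emptyset$. Each $v_\pi$ is fast in all momenta, and $(H-E')v_\pi$ is bounded. By Lemma 1, the terms of (12) containing $\nabla U$ tend to zero. By (13), $u$ is null. This proves (16), since normalized counterexamples with $C=R=m$ would form such a quasimode. No induction was used, so (16) holds for any number of particles and any $a\neq0$.

Now let $S$ be nonempty and proper. It suffices to show, for each $I$, that $e^{\tau(f'+f'')}u$ is null. Put $D=f-f'-f''\ge0$. Then
$$e^{\tau(f'+f'')}(H'+H''-E)u=e^{-\tau D}e^{\tau f}(H-E)u+De^{-\tau D}e^{\tau f}u.$$
We claim that the right side is null. The factor $De^{-\tau D}$ is bounded, vanishes when $D=0$, and is small when $D$ is large.

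Suppose that $0<D(x)\le L$, with $x$ off the walls. Consider the best permutation assigning the ranks $I$ to $S$. It agrees with the order of $x$ within $S$ and within its complement. So it inverts some pair $j\in S$, $k\notin S$, and (4) gives $|x_j-x_k|\le L/\gamma$. By (15) and (A), the mass of $e^{\tau f}u$ in such a region tends to zero. This proves the claim.

Put $\tilde u=e^{-\tau H'}u$. The operator $e^{-\tau H'}$ acts only on $x'$ and commutes with $H'+H''$. By Lemma 2,

- $e^{\tau f''}\tilde u$ and $p'e^{\tau f''}\tilde u$ are bounded;
- $e^{\tau f''}(H'+H''-E)\tilde u$ is null;
- $e^{\tau f''}\tilde u$ is fast in every component of $p''$.

The last point holds because $e^{\tau f''}\tilde u$ is the image of $e^{-\tau D}e^{\tau f}u$ under a fixed bounded operator acting on $x'$.

If $a''\ne0$, apply (16) to $H''$, with $H'-E$ in place of $-E$. If $a''=0$, then $f''=0$ and $a'\ne0$, and we apply (10) to $H'$, with $H''-E$ in place of $-E$. In both cases $e^{\tau f''}\tilde u$ is null. The sequence $e^{\tau(f'+f'')}u$ is slow in $p'$, so it is null by Lemma 2.

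Finally, failure of (17) would give a quasimode with $\|u\|_\tau=1$ and $\|1_{y\le m}u\|_\tau\to0$. By splitting and what we have just proved, it is slow. This contradicts (B), applied to the $v_\pi$. ∎

We also need an estimate without weights. For a smooth real function $\varphi$ with bounded derivatives, put $A_\varphi=i[H,\varphi]=\frac12(\nabla\varphi\cdot p+p\cdot\nabla\varphi)$ and
$$G_\varphi=i[H,A_\varphi]=p\cdot\varphi''p-\tfrac14\Delta^2\varphi+\nabla\varphi\cdot(F-\nabla U). \tag{18}$$
Then $|\langle u,G_\varphi u\rangle|\le2\|(H-E)u\|\,\|A_\varphi u\|$. If $\varphi$ is a function of $r$ with derivative $b(r)$, this becomes
$$G_\varphi=q\,b'q-b'''+b\,\big(F_j-F_k-V'(x_j)+V'(x_k)\big). \tag{19}$$
We write $A,G$ when $\varphi=f_\beta$. By (6), $G$ is bounded below.

**Lemma 4.** *Let $u$ be a normalized $0$-quasimode whose slow component is null. Then $\liminf\langle u,Gu\rangle\ge|a|^2$.*

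*Proof.* We may assume that $\langle u,Gu\rangle$ is bounded. By (6), the sequences $(H-E)J_\pi u$ and $\mathrm{sech}(\kappa r)qu$ are then bounded. Consider a component $w=Q_Su$ with $S\ne\{1,\dots,n\}$. By (9), $\mathrm{sech}(\kappa r)qw$ is bounded for every pair.

*Step 1: large distances.* In (19) take $b=\tanh(r/L)-\tanh(\kappa r)$, with $L\ge1/\kappa$. Then $|b|\le\mathrm{sech}(r/L)$. For $X=\|\mathrm{sech}(r/L)qw\|$ we get $X^2/L\le C+o(1)(X+1)$, with $C$ independent of $L$. Hence
$$\limsup_m\|1_{|r|\le L}\,qw\|^2\le CL. \tag{20}$$

*Step 2: slow particles.* Let $S\ne\emptyset$. By (A), $1_{|r|\le L}w$ is null for all $L$ and all pairs $j\in S$, $k\notin S$. Choose signs $\epsilon_{jk}$ for these pairs, and put
$$\Theta_L=\prod_{j\in S,\,k\notin S}\theta\big(\epsilon_{jk}(x_j-x_k)/L\big).$$
Here $\theta$ is smooth, vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. The sequence $(\Theta_L-\Theta_1)w$ is null. Up to a null sequence, $w$ is the sum of the $\Theta_1w$ over all choices of signs.

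Where $\Theta_L\ne0$, the signs determine the set $I$ of ranks occupied by $S$. So (20) gives
$$\limsup_m\|(H'+H''-E)\Theta_Lw\|^2\le C/L.$$
If $a'\ne0$, inequality (10) for $H'$ yields
$$\limsup_m\|1_{|p'|\le R}\Theta_1w\|^2\le C\varepsilon+C_{R,\varepsilon}/L.$$
Let $L\to\infty$ and then $\varepsilon\to0$. Since $\Theta_1w$ is slow in $p'$, it is null. Thus $w$ is null if $|S|\ge2$. If $S=\{j\}$, then $1_{F_j\ne0}\,w$ is null.

*Step 3: two fast particles.* Let $j,k\notin S$. Split $w=w_1+w_2$ as before, with $w_1$ slow and $w_2$ fast in $q$. Both are quasimodes of type $S$. By (9) and (A), $1_{|r|\le L}w_2$ is null for every $L$. We show that $w_1$ is null.

Put $w_R=\chi(q/R)w_1$. By (9), $\limsup_m\|(H-E)w_R\|\le C/R$. By slowness, $\limsup_m\|qw_R\|=o(R)$ as $R\to\infty$. Take the expectation of (19) in $w_R$, with $b=\tanh(r/L)$ and $L$ large and fixed. The left side tends to zero as $m\to\infty$ and then $R\to\infty$.

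On the right side, the terms with $V'$ tend to zero by Lemma 1, applied to $w_R$ and $bw_R$. The remaining terms are at least
$$L^{-1}\|\mathrm{sech}(r/L)qw_R\|^2+\gamma\langle w_R,\tanh(|r|/L)w_R\rangle-CL^{-3}\|w_R\|^2.$$
By (8) with $\ell=1$, this is at least $(cL^{-1}-CL^{-3})\|w_R\|^2$. Hence $w_1$ is null.

*Step 4: conclusion.* Steps 2 and 3 show that the mass of $u$ within any fixed distance of the walls tends to zero. Therefore $\langle u,\nabla f_\beta\cdot F\,u\rangle\to|a|^2$ and $\langle u,\Delta^2f_\beta\,u\rangle\to0$. Together with Step 2, this also shows that $J_\pi u$ is fast in $p_j$ whenever $a^\pi_j\ne0$. Lemma 1 gives
$$\langle u,\nabla f_\beta\cdot\nabla U\,u\rangle=\sum_{\pi,j}a_j^\pi\,\langle J_\pi u,V'(x_j)J_\pi u\rangle\to0.$$
The Hessian term in $G$ is nonnegative, and the lemma follows. ∎

Lemma 4 implies that for some $C,R$,
$$\langle u,Gu\rangle\ge\tfrac12|a|^2\|u\|^2-C\|(H-E)u\|^2-C\|1_{y\le R}u\|^2. \tag{21}$$
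Indeed, since $G$ is bounded below, normalized counterexamples with $C=R=m$ would form a quasimode with $\|1_{y\le m}u\|\to0$. By (B), its slow component $u_s$ satisfies $\|u_s\|^2=\langle u_s,u\rangle+o(1)\to0$. This contradicts Lemma 4.

*Proof of the Proposition.* Let $u$ be a slow $0$-quasimode. Push the measures $|u|^2dx$ and $|\nabla f_\beta\cdot p\,u|^2dx$ forward to $\mathbb R$ by the function $y$. For real $\eta\in C_c^\infty(\mathbb R)$, write $\eta u$ for $\eta(y)u$. Integration by parts gives
$$\|p\,\eta u\|^2=2\langle\eta u,(f+E-U)\eta u\rangle+\|\,|\nabla\eta(y)|\,u\|^2+o(1).$$
So we may assume that the two sequences of measures converge vaguely, to $\mu$ and $\nu$, and for $M\ge1$
$$\nu(\pm[M,2M])\le CM\,\mu(\pm[M/2,\infty)). \tag{22}$$
By (B), $\mu$ has total mass $\lim\|u\|^2$. We must show that $\mu=0$. We shall use the identity
$$(H-E)\eta u=\eta(H-E)u-i\eta'\,\nabla f_\beta\cdot p\,u-\tfrac12\big(\eta''|\nabla f_\beta|^2+\eta'\Delta f_\beta\big)u. \tag{23}$$

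First we show that $\mu$ decays exponentially. Take $\varphi=\Psi(y)$ with $\Psi'=\eta^2$. The sequence $A_\varphi u$ is bounded, so $\langle u,G_\varphi u\rangle\to0$. We have
$$\varphi''=\eta^2f_\beta''+2\eta\eta'\,\nabla f_\beta\otimes\nabla f_\beta,$$
$$\langle\eta u,p\cdot f_\beta''p\,\eta u\rangle=\langle u,p\cdot\eta^2f_\beta''p\,u\rangle-\langle u,\eta\operatorname{div}(f_\beta''\nabla\eta(y))\,u\rangle.$$
Substituting in (18), we find
$$\limsup_m\langle\eta u,G\eta u\rangle+\int2\eta\eta'\,d\nu\le C\int\omega\,d\mu.$$
Here $\omega$ is the sum of $|\eta^{(k)}\eta^{(l)}|$ over $0\le k,l\le3$ with $k+l\ge1$. Apply (21) to $\eta u$ and use (23). The result is
$$\tfrac12|a|^2\int\eta^2d\mu+\int(2\eta\eta'-C\eta'^2)\,d\nu\le C\int\omega\,d\mu+C\int_{y\le R}\eta^2d\mu. \tag{24}$$

We use (24) for $\eta=(1+e^{\delta(M-y)})^{-1}$, multiplied by a cutoff $\zeta(y/M')$. By (22), the terms containing derivatives of the cutoff vanish as $M'\to\infty$. For this $\eta$ we have $0\le\eta'\le\delta\eta$ and $\omega\le C\delta\eta^2$. For small $\delta$, independent of $M$, the $\nu$ integral is therefore nonnegative and the $\omega$ term can be absorbed. It follows that $\mu([M,\infty))\le Ce^{-2\delta M}$. Put $\lambda=\mu+\nu$. By (22),
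$$\tau_*=\sup\Big\{\tau>0:\int e^{2\tau y}d\lambda<\infty\Big\}>0.$$

Next we improve the rate. For $0<\tau\le\beta$, apply (15) and (17) to $\eta u$, multiply by $e^{2\tau E}$, and use (23). In the limit,
$$\int e^{2\tau y}\eta^2d\lambda\le C\int e^{2\tau y}(\eta'^2+\eta''^2)\,d\lambda+C\int_{y\le R}e^{2\tau y}\eta^2d\mu. \tag{25}$$
For $\tau=\beta$ the last term may be omitted, by (14).

Suppose that $\tau_*\le\beta$. Take $\tau=\tau_*$ and $\eta=\mathrm{sech}(\delta(y-M))$. This choice is justified by cutoffs, since $\int e^{2\tau_*y}\eta^2d\lambda<\infty$. For small $\delta$ the first term on the right of (25) can be absorbed, and the second is at most $Ce^{-2\delta M}$. Since $\eta\ge e^{\delta(y-M)}$ for $y\le M$,
$$\int_{y\le M}e^{2(\tau_*+\delta)y}d\lambda\le C\quad\text{for all }M.$$
This contradicts the definition of $\tau_*$.

Hence $\tau_*>\beta$. In (25), with $\tau=\beta$ and without the last term, take $\eta=\zeta(y/M')$ and let $M'\to\infty$. We get $\lambda=0$. This completes the induction. ∎

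We can now derive the dynamics. The Proposition removes the restriction in Lemma 4. Arguing by contradiction as before, for each $\varepsilon>0$ we obtain
$$\langle u,Gu\rangle\ge(|a|^2-\varepsilon)\|u\|^2-C_\varepsilon\|(H-E)u\|^2. \tag{26}$$
For one particle and $b\ne0$, every quasimode of $h_b$ is fast. Lemma 1 then gives in the same way
$$\pm\langle u,V'u\rangle\le\varepsilon\|u\|^2+C_\varepsilon\|(h_b-E)u\|^2. \tag{27}$$
Both inequalities extend to $\mathcal D$.

*Proof of the Theorem.* Let $H$ be the operator (1). By complex conjugation it suffices to treat $t\to+\infty$. Let $\psi\in C_c^\infty$ be normalized, and write $\langle\cdot\rangle_t$ for expectations in $\psi_t$.

Apply (26) to $u=\int e^{iEs}\zeta(s)\psi_s\,ds$ and integrate over $E$. Plancherel's theorem gives
$$\int\zeta^2\langle G\rangle_s\,ds\ge(|a|^2-\varepsilon)\int\zeta^2-C_\varepsilon\int\zeta'^2.$$
Choose $0\le\zeta\le1$ supported in $[0,t]$, equal to one on $[1,t-1]$, and with $|\zeta'|\le2$. Recall that $G$ is bounded below, that $\frac d{dt}\langle A\rangle_t=\langle G\rangle_t$, and that $\frac d{dt}\langle f_\beta\rangle_t=\langle A\rangle_t$. We obtain
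$$\langle A\rangle_t\ge|a|^2t-o(t),\qquad\langle f\rangle_t\ge\tfrac12|a|^2t^2-o(t^2).$$

Conservation of energy gives $\frac12\|p\psi_t\|^2=\langle f_\beta\rangle_t+O(1)$. Also $|\langle A\rangle_t|\le|a|\,\|p\psi_t\|$. Integrating the resulting differential inequality, we find
$$\|p\psi_t\|\le|a|t+C,\qquad\|x\psi_t\|\le\tfrac12|a|t^2+O(t).$$
Now expand the squares below, using $|\nabla f_\beta|\le|F|=|a|$ and $x\cdot F=f$. The leading terms cancel, so that
$$\|(p-t\nabla f_\beta)\psi_t\|=o(t),\qquad\|(x-\tfrac12t^2F)\psi_t\|=o(t^2). \tag{28}$$
The second relation proves (b). The statement for general $\psi$ follows by density.

To prove (a) we need a bound for one particle. Let $\|\phi\|\le1$, $s\ge t\ge1$, $\phi_s=e^{-i(s-t)h_b}\phi$ and $P(s)=\|(p-bs)\phi_s\|$. We claim that
$$P(s)\le C\,(P(t)+1)\,(s/t)^{1/4}. \tag{29}$$
For $b=0$ this follows from conservation of energy. For $b\ne0$ put
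$$Y_T=\int_0^Te^{ish_b}V'e^{-ish_b}ds,\qquad\text{so that}\qquad e^{iTh_b}pe^{-iTh_b}=p+bT-Y_T.$$
The Plancherel argument applied to (27) gives $\|Y_T\|=o(T)$. Fix $T$ with $\|Y_T\|\le|b|T/8$. The operators $\rho e^{-ish_b}(p+i)$ are bounded uniformly for $0\le s\le T$. By (11), $Y_T(p+i)$ is therefore bounded.

Split $\phi_s$ at $|p|=|b|s/2$. The part with smaller momentum has norm at most $2P(s)/(|b|s)$. Hence
$$P(s+T)\le P(s)+\|Y_T\phi_s\|\le\Big(1+\frac T{4s}\Big)P(s)+\frac Cs.$$
Iterating this inequality for $P+4C/T$ proves (29), since $P$ changes by at most a constant during one step. The proof also applies when $\phi$ depends on further variables.

Choose $\theta\in C_c^\infty(\mathbb R^N)$ with $0\le\theta\le1$, equal to one near the origin, and with support so small that $\frac12a^\pi+\operatorname{supp}\theta\subset\Gamma_\pi$ for all $\pi$. Put $Z_\pi(s)=\theta(x/s^2-a^\pi/2)$. For $\phi\in\mathcal D$ with $\|\phi\|\le1$, let $\phi_s=e^{-i(s-t)H_\pi}\phi$ and
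$$P(s)=\|(p-sa^\pi)\phi_s\|,\qquad X(s)=\|(x-\tfrac12s^2a^\pi)\phi_s\|.$$
Since $H_\pi$ is separable, $P$ satisfies (29). Moreover $X(s)\le X(t)+\int_t^sP$.

On the support of $Z_\pi(s)$ we have $H=H_\pi$. The operator $\partial_sZ_\pi+i[\frac12p^2,Z_\pi]$ equals
$$\nabla\theta\cdot\Big(\frac{p-sa^\pi}{s^2}-\frac{2(x-\frac12s^2a^\pi)}{s^3}\Big)+O(s^{-4}).$$
Therefore
$$\Big\|\frac d{ds}\,e^{i(s-t)H}Z_\pi(s)\phi_s\Big\|\le C\Big(\frac{P(s)}{s^2}+\frac{X(s)}{s^3}+\frac1{s^4}\Big),$$
which is integrable on $[t,\infty)$. In addition, $\|(1-Z_\pi(s))\phi_s\|\le CX(s)/s^2\to0$. Thus $\Omega_\pi^+$ exists on $\mathcal D$, and hence everywhere. Integration of the last bound gives
$$\|\Omega^+_\pi\phi-\phi\|\le C\Big(\frac{\|(p-ta^\pi)\phi\|+1}{t}+\frac{\|(x-\frac12t^2a^\pi)\phi\|}{t^2}\Big), \tag{30}$$
with $C$ independent of $t\ge1$ and $\phi$. The ranges for different $\pi$ are orthogonal, because the $Z_\pi(s)$ have disjoint supports.

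For $\psi\in C_c^\infty$, (28) shows that $\psi_t-\sum_\pi Z_\pi(t)\psi_t\to0$. On the support of $Z_\pi(t)$ we have $F=a^\pi$ and $\nabla f_\beta=a^\pi+o(1)$. So, again by (28), the right side of (30) tends to zero for $\phi=Z_\pi(t)\psi_t$. The distance from $\psi_t$ to $\bigoplus_\pi\operatorname{Ran}\Omega_\pi^+$ therefore tends to zero. This subspace is closed and invariant under $e^{-itH}$, so the distance is constant in time. Hence $\psi$ belongs to it, and completeness follows by density.

Under (ii), $h_b$ has purely absolutely continuous spectrum equal to $\mathbb R$ whenever $b\ne0$ [3,4,5]. Each $H_\pi$ contains such a summand. The spectral measure of a product vector is a convolution with an absolutely continuous factor. So $H_\pi$ is purely absolutely continuous, with spectrum $\mathbb R$. This proves (a).

For (c), write $\psi=\sum_\pi\Omega^+_\pi\phi_\pi$. Then
$$\psi_t-\sum_\pi Z_\pi(t)e^{-itH_\pi}\phi_\pi\to0.$$
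On the support of $Z_\pi(t)$, the middle particle has a fixed label $j$, and $a_j^\pi=0$. Consequently
$$\|1_{|x_j|>R}\,e^{-itH_\pi}\phi_\pi\|=\|1_{|x_j|>R}\,e^{-ith_0^{(j)}}\phi_\pi\|.$$
If $h_0$ has pure point spectrum, the right side tends to zero uniformly in $t$ as $R\to\infty$. To see this, approximate $\phi_\pi$ by a finite sum of eigenfunctions in the variable $x_j$. Bounded time intervals are handled by compactness of the orbit.

Conversely, suppose that $h_0$ has some continuous spectrum. Take $\psi=\Omega_\pi^+\phi$, where $\phi$ is a product vector whose $j$-th factor lies in the continuous subspace. By the RAGE theorem, the time average of the probability that $|x_{(k)}|\le R$ is zero for every $R$. ∎

Impenetrable particles, as considered in [12], correspond to Dirichlet conditions on the walls of one sector. By odd reflection, this is the restriction of $H$ to antisymmetric functions. Permutations of the particles permute the $N!$ channels in (a) freely and transitively. The restriction is therefore unitarily equivalent to a single $H_\pi$, and so is the restriction to symmetric functions. For two impenetrable particles we obtain
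$$H\simeq h_{-g}\otimes1+1\otimes h_g.$$
The separation of variables suggested in [12] thus holds after a unitary transformation.

The sign of $g$ enters through the convexity of $f$, and we make no claim about attraction. We also give no rate in (b), and do not treat unequal masses or potentials that are merely bounded. The unbounded kinetic energy of the continuum is essential to the proof. On a lattice, a linear external potential localizes even interacting particles [19].

In conclusion, the one-dimensional electric repulsion leaves no bound state and no singular continuous spectrum, for any number of particles and any strength of a disorder satisfying (ii). The particle of rank $k$ has asymptotic acceleration $g(2k-N-1)$. For even $N$ every particle escapes. For odd $N$ in a localizing medium, exactly one particle stays behind.
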